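# Irreducible maps with several boundaries and hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit volume-preserving bijection between hyperbolic spheres with geodesic boundaries of arbitrary lengths $L_i$ and $2\pi$-irreducible planar metric maps with face perimeters $\sqrt{L_i^2+4\pi^2}$. This answers in genus zero a question of Budd, and extends Rivin's correspondence, which is the case where all $L_i$ vanish. We then compute, in every genus, the volumes of metric maps and of hyperbolic surfaces with a lower bound on the girth. The formulas show why the two volumes agree in genus zero and one, and identify the discrepancy in higher genus.

## 1. Introduction

Bouttier and Guitter enumerated planar $d$-irreducible maps with several boundaries [1], using a decomposition into slices [2]. Budd extended this enumeration to higher genus [3] and to real edge lengths [4], and found that it produces Weil–Petersson volumes. The purpose of this paper is to explain this fact.

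A *metric map* is a map on a closed oriented surface, with positive edge lengths and no vertex of degree one. Vertices of degree two are ignored. A *hyperbolic surface* has geodesic boundaries, a boundary of length $0$ being a cusp, and we view it inside the closed surface obtained by capping them. Faces and boundaries are labeled, and both are called *holes*.

The *girth* of a map or surface is the infimum of the lengths of its non-contractible closed paths which are contractible in the closed surface. Up to a null set, a metric map is *$\beta$-irreducible* in the sense of [4] when its girth is at least $\beta$.

Let $\mathcal M_{g,n}(L)$ be the moduli space of hyperbolic surfaces of genus $g$ with boundary lengths $L_1,\dots,L_n$, with its Weil–Petersson measure $\mu$. We denote by $W_{g,n}(L;b)$ the measure of the set of surfaces of girth at least $b$.

Let $\mathcal R_{g,n}(\alpha;\beta)$ be the space of metric maps of genus $g$ with perimeters $\alpha_1,\dots,\alpha_n$ and girth at least $\beta$. It carries a Lebesgue measure $\nu$, normalized in section 2.1, of total mass $N_{g,n}(\alpha;\beta)$. Budd's identity reads

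$$W_{g,n}(L;0)=N_{g,n}(\alpha;2\pi),\qquad \alpha_i=\sqrt{L_i^2+4\pi^2},\qquad g=0,1. \tag{1.1}$$

It was obtained by comparing recursions, and it fails for $g\ge2$. Budd asked for a bijective interpretation. One is known for spheres with cusps only, through Rivin's theorems on ideal polyhedra [5,6] and a computation of Charbonnier, David and Eynard [7]. Our first result covers all boundary lengths.

**Theorem 1.** *Let $n\ge3$, $L_i\ge0$ and $\alpha_i=\sqrt{L_i^2+4\pi^2}$. The construction of section 2.5 is a bijection between subsets of full measure of $\mathcal M_{0,n}(L)$ and $\mathcal R_{0,n}(\alpha;2\pi)$, and it carries $\mu$ to $\nu$. For $L=0$ it is Rivin's correspondence.*

The second result holds in every genus. Let $\psi_i$ and $\kappa_1$ be the usual classes on $\overline{\mathcal M}_{g,n}$. Let $\delta_{\rm rt}$ be the sum of the boundary divisors in which a node splits off a component of genus zero, each divisor being counted once.

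**Theorem 2.** *For $n\ge1$, $2g-2+n>0$, $0\le b\le\min L_i$ and $0\le\beta\le\min\alpha_i$,*

$$W_{g,n}(L;b)=\int_{\overline{\mathcal M}_{g,n}}\exp\Big(2\pi^2\kappa_1+\tfrac12\sum_iL_i^2\psi_i-\tfrac12b^2\delta_{\rm rt}\Big),$$

$$N_{g,n}(\alpha;\beta)=\int_{\overline{\mathcal M}_{g,n}}\exp\Big(\tfrac12\sum_i\alpha_i^2\psi_i-\tfrac12\beta^2\delta_{\rm rt}\Big).$$

Theorem 1 rests on two decompositions, both with precedents. For maps, we use a real-length version of the slice decomposition of annular maps [2,8]. For surfaces, our decomposition amounts to splitting at one vertex the trees of Budd, Meeusen and Zonneveld [9] and of Zonneveld [10], where pairs of simplices already appear. We give full proofs of both. The new point is that they can be put in exactly the same form, with pieces of the original kind. A rescaling then matches them and reduces the problem to ideal polyhedra.

Theorem 2 combines the removal of short cycles used in [2,3] with Mirzakhani's method of integration. We do not obtain a bijection in genus one.

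## 2. A bijection in the planar case

### 2.1. The starting point: spheres with cusps

We first fix the measures. For a cubic map with given perimeters, the edge lengths range over a polytope. An *integral variation* is an integer vector of changes of the edge lengths which preserves all perimeters. The *lattice measure* is the Lebesgue measure for which integral variations have covolume one.

We let $\nu$ be $2^{2g-3+n}$ times the lattice measure, maps being weighted by the inverse of their number of automorphisms. For $(g,n)=(0,3)$ the space is a point of mass one. Integer edge vectors produce exactly the integer perimeter vectors of even sum, so $N_{g,n}$ is $2^{2g-2+n}$ times the volume defined in [4].

We shall use four facts.

*Shear coordinates.* An ideal triangulation of a hyperbolic sphere, with edges spiraling onto the boundaries, gives one shear per edge. The only constraints are that the shears around hole $i$ add up to $\pm L_i$. In these coordinates the Weil–Petersson bracket is a constant multiple of Kontsevich's bracket on the dual cubic map [11]. By his evaluation of the associated volume form [12],

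$$\mu=2^{n-3}\times(\text{lattice measure on the shears}). \tag{2.1}$$

The constant $2$ corresponds to the usual normalization $\sum d\ell\wedge d\tau$, as checked in section 2.5.

*Cutting.* Cut along a simple closed geodesic, or a closed path of a map, which bounds a disc in the closed surface. Let $\ell$ be its length and $\tau\in\mathbb R/\ell\mathbb Z$ the twist. The measure becomes

$$d\ell\,d\tau\times(\text{product of the measures of the two pieces}). \tag{2.2}$$

For surfaces this is Wolpert's formula [13]. For maps, gluing is piecewise affine. An integral variation changes $\ell$ by an even number, since $\ell$ plus twice the length of the edges inside the disc is a sum of perimeters. Conversely, an even variation of $\ell$, with compatible integer variations of the pieces and of $\tau$, gives an integral variation. The lattice measure thus contains the factor $\frac12d\ell\,d\tau$, and the powers of two in $\nu$ give (2.2).

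*Null sets.* An interior simple closed geodesic has a prescribed length only on a null set, since this length is a Fenchel–Nielsen coordinate. The same holds for a simple cycle of a planar cubic map which is not a face contour. Indeed, suppose that its length is constant on the polytope. Its multiplicity on each edge is then $y_f+y_{f'}$, where $f,f'$ are the adjacent faces and the $y_f$ are constants. It follows that the cycle turns $y_f$ times at every corner of $f$. Some $y_f$ is positive, so the cycle is the contour of $f$.

*Uncrossing.* Let $A,D$ be regions whose boundaries are drawn on the map or on the hyperbolic surface, and write $|\partial A|$ for boundary length. Then

$$\begin{aligned}|\partial(A\cap D)|+|\partial(A\cup D)|&\le|\partial A|+|\partial D|,\\ |\partial(A\setminus D)|+|\partial(D\setminus A)|&\le|\partial A|+|\partial D|.\end{aligned} \tag{2.3}$$

If two hyperbolic geodesics cross, the boundaries on the left have corners and can be strictly shortened.

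We now treat the case $L=0$, $n\ge4$. Rivin proved the following two statements (see also [4]).

- Every hyperbolic sphere with $n$ cusps is the boundary of a unique, possibly flat, convex ideal polyhedron of $\mathbb H^3$ [5].
- Giving each dual edge a length equal to the exterior dihedral angle is a bijection from non-flat convex ideal polyhedra to $2\pi$-irreducible planar maps with all perimeters $2\pi$ [6].

The resulting correspondence preserves volume [7]. Here is a short argument. Outside null sets, all faces of the polyhedron are triangles. The shears $x_e$ and the angles $\theta_e$ are analytic and injective functions of the polyhedron, so each family is a system of local coordinates almost everywhere. Write $d\theta=S\,dx$, where $S$ acts on the space of edge vectors with zero sum around each hole.

Now $x_e+i\theta_e$ is the logarithm of a cross-ratio, hence is holomorphic in the vertices. The graph of $S$ is therefore stable under $(dx,d\theta)\mapsto(-d\theta,dx)$. This means $S^2=-1$, so $|\det S|=1$, and we conclude by (2.1).

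### 2.2. Reduction to a tight boundary

In the rest of section 2, an *object* is a hyperbolic sphere or a planar metric map of girth at least $2\pi$. We single out two holes, called $0$ and $1$, the first being no longer than the second. A simple closed path is *separating* if it separates them. The object is *tight* if no separating path is shorter than hole $0$. Tight surfaces are the half-tight cylinders of [14].

If the object is not tight, cut it along a shortest separating path, of length $\ell$. Each piece is tight, with the cut as its hole $0$ and one of the two original holes as its hole $1$. Each piece also has at least one further hole.

Conversely, glue two tight objects along their holes $0$, of a common length $\ell$ smaller than those of their holes $1$. Let $D$ be the side containing hole $0$ of the result. If a region $A$ contains hole $0$ but not hole $1$, both terms on the left of the first line of (2.3) are at least $\ell$. Hence $|\partial A|\ge\ell$, and the seam is a shortest separating path.

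For maps, the girth condition is preserved too. If $A$ contains neither hole and shares a face with $D$, the same two terms are at least $2\pi$ and $\ell$, so $|\partial A|\ge2\pi$. If it shares no face with $D$, it lies in the other piece.

The shortest separating path is almost surely unique. On a surface, two of them are disjoint by (2.3), so their lengths are independent Fenchel–Nielsen coordinates. On a map, (2.3) turns a second one into a non-facial cycle of length $\ell$ in one of the pieces.

Non-tight objects are thus described by a length, a twist and two tight objects, with the measure (2.2).

To describe tight objects, let $\Delta_k(c)$ be the simplex of nonnegative $k$-tuples of sum $c$, with measure $dv=dv_1\cdots dv_{k-1}$. For $k=1$ it is a point of mass one. For a nonempty set $J$ of holes of given lengths, let $\mathcal P(J)$ be the space of objects having the holes $J$ and two more. These two are cusps in the case of surfaces, and faces of perimeter $2\pi$ in the case of maps.

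**Proposition 3.** *For maps as well as for surfaces, the space of tight objects with holes $0,1$ of lengths $\ell\le a$ and a nonempty set $I$ of other holes is, up to null sets, in explicit bijection with*

$$\bigsqcup_{k\ge1}\ \bigsqcup_{I_1,\dots,I_k}\Delta_k\Big(\frac{a-\ell}2\Big)\times\Delta_k\Big(\frac{a+\ell}2\Big)\times\prod_{j=1}^k\mathcal P(I_j). \tag{2.4}$$

*Here $I_1,\dots,I_k$ runs over the ordered partitions of $I$ into nonempty sets with the smallest label in $I_1$. The measure becomes $2^{k-1}dv\,dw$ times the product of the measures of the $\mathcal P(I_j)$.*

When $a=\ell$, only the term $k=1$ has positive measure.

### 2.3. The slice decomposition of metric maps

We first prove Proposition 3 for maps. A *slice* is a planar metric map whose outer contour is a simple cycle made of two geodesics, blue and red, from a *tip* to an *apex*. The slice lies to the right of the red side. From each red point other than the tip, the red side must be the only geodesic to the apex.

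*Cutting.* Puncture faces $0$ and $1$ of a tight map and lift it to a horizontal strip, with face $0$ below. Let $T$ be the deck translation to the right. By tightness, a path from $x$ to $T^mx$ has length at least $|m|\ell$. The bottom line $c(t)$, parametrized by length, is therefore a geodesic. Set

$$h(x)=\min_t\big(d(x,c(t))-t\big).$$

The minimum is attained. Indeed, if a path visits two lifts of one vertex, deleting the portion between them and translating the rest does not increase the quantity minimized.

The function $h$ is piecewise linear with slopes $\pm1$, and $h\circ T=h-\ell$. Call a path *descending* if $h$ decreases along it at unit speed. Descending paths are geodesics.

From each point of the top line, draw the descending path which always turns as far right as possible, for a traveler arriving from the upper face. It stays weakly to the right of a descending path which joins the bottom line, so it joins that line too. Two such paths coalesce when they meet. Otherwise their continuations would enclose one of the two incoming portions, which is impossible since these come from the top line through larger values of $h$.

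As the starting point moves to the right, the path jumps exactly where the forward direction of the top line is descending and some other direction is descending too. The two paths at a jump enclose a slice, whose red side is the one starting forward. The uniqueness condition follows from the rightmost rule. These slices contain all the inner faces of the strip.

Since there are no vertices of degree one, every local maximum of $h$ on the top line is a tip. Between tips $j-1$ and $j$, the top line therefore descends by some $w_j>0$ and then rises by some $v_j\ge0$. Over a period,

$$\sum_j(w_j+v_j)=a,\qquad\sum_j(w_j-v_j)=\ell,$$

which gives the two simplices in (2.4).

*Gluing.* Conversely, take $k$ slices and such numbers, repeated periodically. Prolong the two sides of each slice beyond its apex by a common half-line. Leave free an initial length $w_j$ of the red side of slice $j-1$ and an initial length $v_j$ of the blue side of slice $j$, and identify what remains of these two sides.

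The distances to the apices, suitably shifted and continued downward along the half-lines, combine into a $1$-Lipschitz function $h$ with $h\circ T=h-\ell$. At a given height, the half-lines of all slices far enough to the left are identified. They form a descending bottom line, which every point reaches by a descending path. The quotient is therefore tight, and $h$ is the function defined above.

By the uniqueness condition, no descending path can turn right into a slice from a red point other than its tip. The rightmost paths thus follow the seams, and gluing is inverse to cutting.

*Girth.* A cycle of a slice projects to a closed path without backtracking, so slices inherit the bound $2\pi$ on the girth.

Conversely, assume that all slices satisfy this bound. Separating cycles have length at least $\ell\ge2\pi$, and other cycles lift to the strip. If a cycle of the strip encloses faces of two slices, a seam provides a geodesic chord across it. This chord yields a cycle which is no longer and encloses fewer faces. By induction we reach a cycle within one slice, so the glued map has girth at least $2\pi$.

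*Measure.* Cutting and gluing are piecewise affine. Gluing a single slice with $a=\ell=2\pi$ injects the slices with inner faces $J$ into $\mathcal P(J)$, so they form a space of dimension at most $2|J|-2$. Every map of $\mathcal P(J)$ is tight, and those with $k\ge2$ slices form a set of dimension at most $2|J|-k-1$. Slices are thus identified with almost all of $\mathcal P(J)$, and we obtain (2.4).

Edge lengths of a glued map are integer combinations of the $v_j$, the $w_j$ and the edge lengths of the slices, with tips and apices counted as vertices.

In the other direction, an integral variation changes height differences between vertices by integers. A tip inside an edge $xy$ of length $\theta$ lies at distance $(\theta+h(y)-h(x))/2$ from $x$. The variation of the numerator has the parity of the variation of the length of a closed path. This is even, because a closed path in a planar map is a sum of face contours modulo two.

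The lattices therefore correspond, both for the original map and for the maps in $\mathcal P(I_j)$. The factor $2^{k-1}$ comes from the definition of $\nu$, since

$$|I|-1=(k-1)+\sum_j(|I_j|-1). \tag{2.5}$$

This proves the proposition for maps. ∎

### 2.4. The slice decomposition of hyperbolic surfaces

We represent a horocycle of the upper half-plane by a vector $s=\pm(p,q)$. Its center is $p/q$ and its Busemann function is $B_s(z)=\log(|p-qz|^2/\operatorname{Im}z)$. The signed distance between two horocycles is $2\log\lambda(s,s')$, where $\lambda(s,s')=|\det(s,s')|$. These $\lambda$-lengths satisfy Ptolemy's relation. The shear of a diagonal of a quadrilateral is the logarithm of the ratio of the two products of $\lambda$-lengths of opposite sides [15].

Slices are now replaced by *monogons*. A monogon is a hyperbolic disc with at least one hole, bounded by a single geodesic *side* whose two ends form a spike. A horocycle at the spike determines a vector at each lift of the spike, and changing it multiplies all these vectors by one factor. The monogon is *admissible* if

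$$\lambda(s,t)+\lambda(t,s')\ge\lambda(s,s') \tag{2.6}$$

whenever $s,s'$ are the ends of a lift of the side and $t$ is another lift of the spike.

Equality in (2.6) occurs only on a null set. By analyticity, it suffices to find one monogon with the given holes for which all the inequalities are strict. With one hole, of length $x$, the lifts form a sequence $t_m$ with

$$\lambda(t_0,t_m)/\lambda(t_0,t_1)=\sinh(|m|x/2)/\sinh(x/2)\ge1\qquad(m\neq0),$$

read as $|m|$ for $x=0$. Each term on the left of (2.6) is then at least the right side. With several holes, the same holds once the geodesic surrounding all of them is short enough, by the collar lemma.

*A family of horocycles.* Let $Y$ be a tight surface with group $\Gamma$. Discarding a null set, we assume that interior separating geodesics are strictly longer than $\ell$. Let $T\in\Gamma$ be a loop around hole $1$. Let $u:\Gamma\to\mathbb R$ be the homomorphism which vanishes on loops around the holes of $I$ and has $u(T)=\ell$. Define a twisted action on vectors by

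$$\gamma*s=e^{-u(\gamma)/2}\gamma s.$$

A loop around hole $0$ with $u=\ell$ has an eigenvalue $e^{\ell/2}$, so it fixes a vector for this action. Let $\mathcal S$ be the orbit of that vector. Its elements have distinct centers.

If $a>0$, take $T(z)=e^az$, with the lift of $Y$ in $\operatorname{Re}z\geq0$. Then $\mathcal S$ lies in the quadrant $p,q>0$, and

$$T*(p,q)=\big(e^{(a-\ell)/2}p,\ e^{-(a+\ell)/2}q\big). \tag{2.7}$$

If $a=\ell=0$, take $T$ parabolic fixing $0$, and choose signs so that $p>0$.

**Lemma 4.** *If $a>\ell$, there is a finite union of $T$-orbits in $\mathcal S$ which contains a minimizer over $\mathcal S$ of $p+yq$ for every $y>0$. If $a=\ell$, the function $p$ attains its minimum on $\mathcal S$.*

*Proof.* For $\ell=0$ the horocycles may be taken disjoint, and the claim follows from their local finiteness. Assume $\ell>0$.

Call *short* the boundary $0$, and also the boundary $1$ if $a=\ell$. Choose a closed one-form $\omega$ with periods $u$, which vanishes near the cusps and restricts to arc length on the short boundaries. The *cost* of a path is its length minus the integral of $\omega$.

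Fix a union $U$ of thin disjoint collars of the short boundaries. Split a closed path into simple loops. Those with $u\le0$ cost at least their length. Those with $u=\ell$ have nonnegative cost, and lie close to a short boundary if the cost is small, by discreteness of the length spectrum. Hence closed paths have nonnegative cost. Moreover, for some $\delta>0$, a closed path of cost less than $\delta$ either has length less than $\delta$ or lies in $U$.

Suppose $a>\ell$, and let $x$ lie on the axis of $T$. The ray from $x$ to the center of $s\in\mathcal S$ spirals onto boundary $0$. Its cost is $B_s(x)$ plus a term depending only on $x$, and is bounded below in $s$. Consider a ray whose cost is within $\varepsilon$ of the infimum.

If two of its points are within $\varepsilon$ in $Y$, the portion between them could be bypassed, so it closes up into a path of cost $O(\varepsilon)$. For $\varepsilon$ small, this portion has length less than $\delta$ or lies in $U$. In particular, once the ray comes within $\varepsilon/2$ of boundary $0$, it never leaves $U$.

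Before that time, its sojourns in $U$ have bounded length. It also makes no deep excursion into a cusp, since this could be shortened. By the pigeonhole principle, that time is bounded uniformly in $x$. Such rays therefore end in finitely many $T$-orbits, and these orbits contain a minimizer of $B_s(x)$ for every $x$ on the axis.

Now $p+yq=\lambda(\eta,s)$ with $\eta=(-y,1)$. The geodesic from $-y$ to the center of $s$ crosses the axis at some $x$. By the triangle inequality, replacing $s$ by a minimizer at $x$ does not increase $\lambda(\eta,s)$. Finally, $p+yq$ tends to infinity at both ends of each $T$-orbit, by (2.7). This proves the first claim.

If $a=\ell$, use instead the geodesics from $0$ to the centers. They spiral out of boundary $1$ and cost $2\log p$ plus a constant. The same argument, applied at both ends, leaves finitely many $T$-orbits of almost minimal cost, and $p$ is constant on each. ∎

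*Cutting.* If $a>\ell$, let $C$ be the convex hull of $\mathcal S$. By the lemma, it is bounded by a convex polygonal line with vertices $s_j=(p_j,q_j)$. Here $p_j$ increases, $q_j$ decreases and $s_{j+k}=T*s_j$ for some $k$. Let $r_j$ be the ordinate at which the line $s_js_{j+1}$ meets the $q$-axis, and set

$$v_j=\log\frac{p_{j+1}}{p_j},\qquad w_j=\log\frac{r_{j-1}}{r_j}. \tag{2.8}$$

These numbers are positive. By (2.7), their sums over a period are $(a-\ell)/2$ and $(a+\ell)/2$.

If $a=\ell$, let $C=\{p\ge\min_{\mathcal S}p\}$, let $(s_j)$ be a minimizing $T$-orbit, and put $k=1$.

Join the centers of consecutive $s_j$ by geodesics. Let $R$ be the ideal polygon which they bound on the side of hole $1$. We claim that $R$ and $\gamma R$ have disjoint interiors when $\gamma\notin\langle T\rangle$.

Put $E=[-\infty,0]$ if $a>0$, and $E=\{0\}$ otherwise. Any two consecutive vertices $s_j,s_{j+1}$ both minimize $\lambda(\eta,\cdot)$ on $\mathcal S$, for some $\eta$ centered in $E$. The set $\gamma E$ lies in the open interval between two consecutive centers, say those of $s_j$ and $s_{j+1}$.

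Suppose that a vertex $s'$ of $\gamma R$ is centered outside the closure of this interval. It minimizes $\lambda(\eta',\cdot)$ for some $\eta'$ centered in $\gamma E$. The geodesic $\eta's'$ then crosses $\eta s$, where $s$ is one of $s_j,s_{j+1}$. Ptolemy's relation gives

$$\lambda(\eta,s)\lambda(\eta',s')>\lambda(\eta,s')\lambda(\eta',s),$$

contrary to minimality. This proves the claim.

Thus $R/\langle T\rangle$ is an ideal $k$-gon around hole $1$, embedded in $Y$. Its sides are loops based at hole $0$. Such a loop separates the sphere, so no two sides are identified, and each cuts off a monogon. Since $u$ vanishes on the group of a monogon, $\mathcal S$ induces a horocycle at its spike.

A vector $t\in\mathcal S$ centered between $s_j$ and $s_{j+1}$ can be written

$$t=\frac{\lambda(t,s_{j+1})\,s_j+\lambda(s_j,t)\,s_{j+1}}{\lambda(s_j,s_{j+1})}. \tag{2.9}$$

It lies in $C$, so the two coefficients add up to at least one. The monogons are therefore admissible.

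*Gluing.* Let $a>\ell$, and let positive $v,w$ with the prescribed sums be given. Equation (2.8) determines $p$ and $r$ up to two factors, which correspond to a dilation of the half-plane and a common rescaling of the horocycles. The slope of the line $s_js_{j+1}$ must be $-\sigma_j$, where

$$\sigma_j=\sum_{i>j}\frac{r_{i-1}-r_i}{p_i},\qquad q_j=r_j-\sigma_jp_j.$$

The $\sigma_j$ are positive and decreasing, and $q_j>0$ because $p$ increases. We thus recover a unique convex line, hence $C$ and $R$. If $a=\ell$, they have no parameter.

Glue admissible monogons to the sides of $R/\langle T\rangle$, matching the horocycles at both ends of each side. This is possible in exactly one way, after rescaling the horocycle of the monogon.

The universal cover is a tree of tiles, which are copies of $R$ and lifts of the monogons. Horocycles propagate from tile to tile, and the resulting family is invariant under the twisted action. The loop around hole $0$ fixes one of these vectors, so this hole has length $\ell$ and the family is $\mathcal S$.

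Inequality (2.6) holds for every side and every other vertex of every tile. For monogons this is the assumption. For $R$, a vertex $xs_j+ys_{j+1}$ of $C$ has $|x|+|y|\ge x+y\ge1$. The set $C$ is convex and stable under multiplication by numbers at least one. By (2.9) and induction along the tree of tiles, $\mathcal S\subset C$.

In particular, $\mathcal S$ does not accumulate at the origin. If some $\gamma$ had translation length less than $u(\gamma)$, we would have $\gamma^m*s\to0$. So the glued surface is tight.

For $a>\ell$, the inclusion $\mathcal S\subset C$ shows that cutting returns the data. For $a=\ell$, the same induction shows that the minimizing orbit is unique when the inequalities (2.6) are strict for the monogon. The case $a=\ell=0$ identifies admissible monogons having holes $J$ with $\mathcal P(J)$, up to null sets. This establishes the bijection (2.4).

*Measure.* Triangulate each monogon, and triangulate $R$ by spokes from its vertices to $0$. For $a>\ell$, the triangle on side $j$ has $\lambda$-lengths $p_j$, $p_{j+1}$ and $r_j(p_{j+1}-p_j)$. Up to orientation signs, the shears of side $j$ and spoke $j$ are therefore

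$$v_j+(\text{a function of monogon }j),\qquad w_j+\log\frac{e^{v_{j-1}}-1}{1-e^{-v_j}}.$$

With the monogons fixed, this change of variables is triangular, with Jacobian $\pm1$. For $k=1$ these two shears are determined by the constraints.

An integer variation of the inner shears of a monogon, preserving the lengths of its holes, changes the sum of shears at its spike by an even number. Each side is counted twice at hole $0$. Such variations of the monogons can therefore be chosen freely. They are completed by any integer vector of zero sum on the spokes, and any integer vector of a prescribed sum on the sides.

The lattice measure is thus $dv\,dw$ times the product of the lattice measures of the monogons. By the case $a=\ell=0$, the latter are the lattice measures of the $\mathcal P(I_j)$. Equations (2.1) and (2.5) complete the proof of Proposition 3. ∎

### 2.5. The bijection for arbitrary boundary lengths

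We now prove Theorem 1. Write $\hat x=\sqrt{x^2+4\pi^2}$. The construction is recursive in the number of holes which are not cusps. For $n=3$ both spaces are points, and for $L=0$ we use Rivin's correspondence. Otherwise, take as hole $0$ a shortest hole and as hole $1$ a longest one among the others, breaking ties by labels.

*If the surface is tight*, decompose it by Proposition 3 into $v$, $w$ and spheres $Y_1,\dots,Y_k$. Each $Y_j$ has fewer holes which are not cusps, so it corresponds to a metric map $M_j$. Its two additional cusps become faces of perimeter $2\pi$. Put

$$v'=\rho^{-1}v,\qquad w'=\rho\,w,\qquad\rho=\frac{\hat a+\hat\ell}{a+\ell}.$$

Since

$$(\hat a-\hat\ell)(\hat a+\hat\ell)=(a-\ell)(a+\ell), \tag{2.10}$$

the sums of $v'$ and $w'$ are $(\hat a-\hat\ell)/2$ and $(\hat a+\hat\ell)/2$. Proposition 3 for maps assembles $v',w',M_1,\dots,M_k$ into a tight map with the required perimeters. Each step is invertible almost everywhere, and $dv'\,dw'=dv\,dw$.

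*If the surface is not tight*, cut it as in section 2.2 and apply the previous construction to both pieces. To measure twists we mark a point on each cut. On a surface, we take the point of boundary $0$ lying on the horocycle $s_1$, normalized by $\lambda(s_1,s_2)=1$. On a map, we take the point of the bottom line at the height of the first tip.

If the surfaces were glued with length $\ell$ and twist $\tau$, glue the maps with length $\hat\ell$ and twist $\tau'=\tau\hat\ell/\ell$. The range $0<\ell<L_0$ becomes $2\pi<\hat\ell<\alpha_0$, and $d\hat\ell\,d\tau'=d\ell\,d\tau$. By section 2.2, this is a measure-preserving bijection between the non-tight objects, up to null sets. Theorem 1 follows. ∎

As a check, start from $W_{0,4}(0;0)=2\pi^2$ and $W_{0,5}(0;0)=10\pi^4$, and let one boundary have length $a$. Proposition 3 gives

$$2\pi^2+\tfrac12a^2\qquad\text{and}\qquad10\pi^4+3\pi^2a^2+\tfrac18a^4,$$

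which are the known volumes. The first confirms the constant in (2.1).

## 3. Volume formulas

### 3.1. A general formula

We prove Theorem 2 for maps and surfaces together. We work in the universal cover of the closed surface. A region is *nontrivial* if it is compact and contains a hole. For $g=0$ we also require that it avoid the last hole. The girth is the infimum of $|\partial A|$ over nontrivial regions.

*Cutting.* Suppose that the girth $t$ is smaller than all the hole lengths. Choose a nontrivial disc $D$ with $|\partial D|=t$, minimal for inclusion. Let $D'$ be another such disc, for instance a translate.

If $D\cap D'$ contains a hole, the first line of (2.3) gives $|\partial(D\cap D')|=t$, hence $D=D'$. Otherwise their interiors are disjoint. This is clear for maps, and for surfaces the second line of (2.3) forbids their boundaries to cross.

The interior of $D$ thus embeds in the closed surface, where it contains a set $S$ of at least two holes. Almost surely $D$ is unique up to translation, since cutting along two inequivalent discs exhibits their boundary lengths as independent coordinates. Cutting along $\partial D$ gives a planar piece and a piece of genus $g$. Each has a new hole of length $t$ and girth at least $t$.

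*Gluing.* Conversely, glue two such pieces with any twist. Let $A$ be a nontrivial region and $D$ a lift of the planar piece which it meets.

If $A\cap D$ contains a hole, then $|\partial(A\cap D)|\ge t$, and replacing $A$ by $A\cup D$ does not increase its boundary length. If not, then $|\partial(D\setminus A)|\ge t$, and we may likewise replace $A$ by $A\setminus D$. After finitely many steps the boundary lies in the lift of the piece of genus $g$, so its length is at least $t$.

The glued object therefore has girth exactly $t$. By the statement on null sets in section 2.1, the disc $D$ is almost surely minimal.

*The recursion.* Let $F$ denote either $W$ or $N$. By (2.2),

$$F_{g,n}(L;b)=F_{g,n}(L;0)-\sum_S\int_0^bF_{g,n-|S|+1}(L_{S^c},t;t)\,F_{0,|S|+1}(L_S,t;t)\,t\,dt. \tag{3.1}$$

The sum is over the sets $S$ with $|S|\ge2$. For $g=0$ we also require $n\notin S$ and $|S|\le n-2$. These sets index the components $\delta_S$ of $\delta_{\rm rt}$. By induction on $3g-3+n$, equation (3.1) determines $F$ from its values at $b=0$.

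At $b=0$, the two formulas of Theorem 2 are the theorems of Mirzakhani [16] and Kontsevich [12]. It remains to check that the integrals satisfy (3.1). Differentiating in $b$ gives $-b$ times the sum of the integrals over

$$\delta_S\simeq\overline{\mathcal M}_{g,n-|S|+1}\times\overline{\mathcal M}_{0,|S|+1}.$$

On this product, $\kappa_1$ restricts to the sum of the two classes $\kappa_1$. The class $\delta_S$ restricts to $-\psi'-\psi''$, where $\psi',\psi''$ are the classes at the node [17]. The other components of $\delta_{\rm rt}$ restrict to the classes $\delta_{\rm rt}$ of the two factors.

The exponential therefore factorizes, and each side of the node carries the term $\frac12b^2\psi$ of a hole of length $b$. This is the derivative of (3.1), and Theorem 2 is proved. ∎

### 3.2. Genus zero and one

Mumford's relation reads $\kappa_1=12\lambda_1-\delta+\sum_i\psi_i$, where $\lambda_1$ is the Hodge class and $\delta$ the total boundary [17]. For $\alpha_i=\hat L_i$ and $\beta=\hat b$, the two exponents of Theorem 2 thus differ by

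$$2\pi^2\big(12\lambda_1-(\delta-\delta_{\rm rt})\big). \tag{3.2}$$

This class vanishes for $g=0$, where $\lambda_1=0$ and $\delta=\delta_{\rm rt}$. It also vanishes for $g=1$, where $12\lambda_1$ is the class of the divisor of non-separating nodes. We obtain

$$W_{g,n}(L;b)=N_{g,n}(\hat L;\hat b),\qquad g=0,1,\quad 0\le b\le\min L_i, \tag{3.3}$$

of which (1.1) is the case $b=0$. Since $N_{g,n}$ is homogeneous, this gives

$$W_{g,n}(L;b)=\sigma^{6g-6+2n}\,W_{g,n}\Big(\frac{\sqrt{L_1^2-b^2}}\sigma,\dots,\frac{\sqrt{L_n^2-b^2}}\sigma;0\Big),\qquad\sigma=\frac{\hat b}{2\pi}.$$

The girth never exceeds $\min L_i$, so this determines its full distribution for a Weil–Petersson random surface of genus zero or one. For instance, spheres with five boundaries of length $b$ and no shorter closed geodesic have volume $\frac58(b^2+4\pi^2)^2$.

### 3.3. Higher genus

For $g\ge2$, the class (3.2) is the pullback of the Weil–Petersson class $\omega_g=2\pi^2\kappa_1$ of $\overline{\mathcal M}_g$ under the map $f$ which forgets all the marked points. Writing $\omega_{g,n}(L)=2\pi^2\kappa_1+\frac12\sum_iL_i^2\psi_i$, the correct form of (1.1) is

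$$N_{g,n}(\hat L;2\pi)=\int_{\overline{\mathcal M}_{g,n}}\exp\big(\omega_{g,n}(L)-f^*\omega_g\big). \tag{3.4}$$

Irreducible maps thus miss exactly the Weil–Petersson class of the underlying closed surface.

As a check, take $(g,n)=(2,2)$. We have $\delta_{\rm rt}\psi_i=0$ and $\int\delta_{\rm rt}^5=1/1152$. The only $\beta$-dependent term of $2^{-4}N_{2,2}$ is then $-\beta^{10}/70778880$, in agreement with Table 1 of [4].

## 4. Concluding remarks

The substitution $\alpha^2=L^2+4\pi^2$ is explained by (2.10): a hole contributes two simplices, and only the product of their sizes matters. The map version of these simplices is already visible in the factor $\binom{2j-1}{j+b}$ of [1], where a face of degree $2j$ in a $2b$-irreducible map has $j+b$ steps of one kind and $j-b-1$ of the other.

Our bijection depends on an ordering of the holes, and we do not claim that it is continuous. It would be interesting to know whether a symmetric volume-preserving homeomorphism extends Rivin's. In genus one, (3.3) is explained by the vanishing of (3.2), but a bijective proof for general boundary lengths remains to be found.
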